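\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{fact}[equation]{Fact}
\newtheorem{remark}[equation]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\p{{\mathfrak p}}
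\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Product formulae and uniqueness of reciprocity laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the systems of local factors whose product over all places is
trivial for every number field. When the factors depend on the local field
alone, or on a point of a rational variety, they are all obtained from local
degrees, Weil indices of quadratic forms and Brauer classes. No
multiplicativity is assumed. This explains why the error terms in parity
formulae are Hilbert symbols, and characterises local root numbers of
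elliptic curves in terms of the global ones. The proof isolates one place at
a time by approximation, and glues the resulting characters by
higher-dimensional class field theory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many arithmetic invariants over a number field $L$ are products of local
factors, one for each place of $L$. Root numbers are of this kind, and so in
favourable cases is the parity of a Selmer rank. Two factorisations of one
invariant differ by a \emph{reciprocity law}, a system of local factors whose
product is 1 over every number field. There are three classical sources of
these: the formula $\sum_{w|v}[L_w:K_v]=[L:K]$, the sum of the invariants of
a Brauer class, and Weil's product formula for quadratic forms \cite{Weil}.

\begin{question}
\label{question}
Are there any other reciprocity laws?
\end{question}

Uniqueness theorems are known for absolute values (Artin--Whaples \cite{AW})
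and for Steinberg symbols (Moore \cite{Moore}). Both concern a single field,
and factors that are multiplicative by assumption. The laws that come from
comparing Selmer ranks with root numbers have no such structure. Nevertheless,
in \cite{KT,Isog,DD,DM} they turn out, provably or conjecturally, to be
products of Hilbert symbols. V.~Dokchitser and Maistret, who found their
expression with the help of numerical data, ask for a conceptual
interpretation of these `error terms' (\cite{DM} Rmk.~1.18).
Question \ref{question} is our formulation of the general problem.

We show that the answer is no, for factors that are parametrised by a rational
variety. The first case is that of factors which depend only on the field:

\begin{theorem}[=Thm. \ref{point}]
\label{ipoint}
Let $K$ be a number field. Suppose that a number $\lambda(\L)\in\C^*$ is given
for every place $v$ of $K$ and every isomorphism class of finite extensions
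$\L/K_v$, and that for almost all $v$ it is $1$ on unramified extensions. Then
$\prod_w\lambda(L_w)=1$ for all finite $L/K$ if and only if
$$
  \lambda(\L)=z_v^{[\L:K_v]}\cdot (a,d_{\L/K_v})_{K_v}\cdot\gamma_\L(1)^\epsilon
$$
for some $\epsilon\in\{0,1\}$, $a\in K^*$ and $z_v\in\C^*$, almost all $1$,
with $\prod_v z_v=1$.
\end{theorem}

\noindent
Here $d_{\L/K_v}$ is the discriminant and $\gamma_\L(a)$ the Weil index of the
form $at^2$ over~$\L$, see \S\ref{ssnotation}. For families we use the
following definition.

\begin{definition}
\label{deflaw}
Let $X/K$ be a smooth geometrically integral variety. A \emph{local factor} on
$X$ attaches a number $\lambda(x/\L)\in\C^*$ to every finite extension $\L$ of
a completion $K_v$ and every $x\in X(\L)$. We require that it depends only on
the $K_v$-isomorphism class of $(\L,x)$, and that
\begin{itemize}
\item[(a)] it is locally constant on each $X(\L)$;
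\item[(b)] there is a finite set of places $S$ and a smooth model
$\cX/\O_{K,S}$ such that for $v\notin S$ and $x\in\cX(\O_\L)$ it depends only
on $\L$ and the reduction of $x$, and equals 1 if $\L/K_v$ is unramified.
\end{itemize}
It is a \emph{reciprocity law}, or simply a \emph{law}, if
$\prod_w\lambda(x/L_w)=1$ for every finite $L/K$ and $x\in X(L)$.
It is \emph{linear} if $\lambda(x/\L')=\lambda(x/\L)^{[\L':\L]}$ for all finite
$\L'/\L$. The laws $z_v^{[\L:K_v]}$ with $\prod_v z_v=1$ are called
\emph{constant}.
\end{definition}

\begin{theorem}[=Thm. \ref{main}]
\label{imain}
Let $X$ be a smooth stably rational variety over a number field $K$. Every
reciprocity law on $X$ has the form
$$
  \lambda(x/\L)=z_v^{[\L:K_v]}\cdot\gamma_\L(1)^{\epsilon-1}\gamma_\L(a(x))
     \cdot e^{2\pi i\inv_\L\beta(x)},
$$
with $\epsilon\in\{0,1\}$, $a\in H^1(X,\mu_2)$, $\beta\in\Br X$ and
$\prod_v z_v=1$. The law determines $\epsilon$ and $a$, and it determines
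$\beta$ modulo $\Br K$.
\end{theorem}

\noindent
For instance, $X$ may be any dense open subset of $\PP^n$. The part of the
statement that concerns Weil indices needs no rationality:

\begin{theorem}[=Thm. \ref{split}]
\label{isplit}
On any smooth geometrically integral $X/K$, every reciprocity law is uniquely
the product of $\gamma_\L(1)^{\epsilon-1}\gamma_\L(a(x))$ and a linear law,
with $\epsilon\in\{0,1\}$ and $a\in H^1(X,\mu_2)$.
\end{theorem}

We do not classify linear laws on non-rational varieties. For proper $X$ that
problem is closely related to the conjecture of Colliot-Th\'el\`ene, Sansuc,
Kato and Saito on zero-cycles, see \cite{Wit}.

\subsection{The method \& the affine line}

A product formula gives information at a place $v$ once there are global
objects, close to a given local one, whose factors at the other places are
under control. This technique is used by Deligne \cite{Del} for
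$\epsilon$-factors and by T. and V. Dokchitser \cite{DD} for parity formulae.
Here the factors are unknown at \emph{every} place of bad reduction, so we
compare two global objects whose unknown factors cancel.

To illustrate this, take a linear law on the complement of $g(t)=0$ in $\A^1$.
If two monic polynomials over $K_v$ of the same degree are congruent
modulo~$g$, they can be approximated by polynomials over $K$ that are again
congruent modulo $g$. Their roots then meet $g=0$ modulo the same primes, and
at those other than $v$ we may take the polynomials to be close to each other.
Hence the product of $\lambda$ over the roots of a polynomial depends only on
its degree and its class modulo $g$. This produces an id\`ele class character
of $K[t]/(g)$, and so a cyclic algebra. Polynomials of large degree with a
prescribed class modulo $g$ are familiar from the work of Cantor--Roquette
\cite{CR} and Salberger~\cite{Sal}.

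In higher dimension, the lines in $\A^n$ give one character for each algebraic
point of the boundary. Likewise, Theorem \ref{ipoint} gives a quadratic
character for each algebraic point of $X$. In both cases the characters have to
be glued to an \'etale covering. Wiesend's class field theory does this,
provided there are compatible characters on curves over finite fields as well.
We show in \S\ref{sglue} that these exist automatically.

\subsection{Applications to root numbers}

Call a local factor a \emph{local sign} if its values are $\pm1$, and for
almost all $v$ it is 1 at all integral points, over ramified extensions too.

\begin{corollary}[=Cor. \ref{signs}]
Two local signs on a smooth stably rational variety $X/\Q$ have the same
product over every number field if and only if their quotient is given by a
class in $(\Br X)[2]$. This class is unique, and on a dense open set it is a
product of Hilbert symbols of rational functions.
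\end{corollary}

\noindent
Thus, if the parity of a Selmer rank in such a family is a product of local
signs, its agreement with the global root number is \emph{equivalent} to the
existence of an error term of this kind. For elliptic curves the possibilities
can be listed:

\begin{theorem}[=Thm. \ref{ell}]
The local signs of elliptic curves whose product is always the global root
number are exactly
$$
  w(E/\L)\,(\Delta_E,a)_\L\,(b,c)_\L, \qquad a,b,c\in\Q^*.
$$
The local root number $w(E/\L)$ is the only one that equals $-1$ on all curves
with split multiplicative reduction.
\end{theorem}

Finally, the error term of \cite{DM} for genus 2 curves
$y^2=c\,r(x)s(x)t(x)$ is undefined along a hypersurface, and its formula is not
symmetric in $r,s,t$. Both points are raised in \cite{DM} Rmk.~1.18. We show,
without assuming any parity conjecture, that the underlying Brauer class
extends across the hypersurface and is symmetric (Theorem \ref{richelot}).

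\subsection{Notation}
\label{ssnotation}
Throughout, $K$ and $L\supset K$ are number fields, and $\L$ is a finite
extension of a completion $K_v$. Finite sets of places contain the Archimedean
ones. Models are separated and of finite type.

\smallskip
\noindent
\begin{tabular}{ll}
$\O_\L$, $k_\L$ & ring of integers and residue field of a non-Archimedean $\L$.\cr
$(a,b)_\L$ & quadratic Hilbert symbol.\cr
$d_{A/\L}$ & discriminant of an \'etale $\L$-algebra $A$, in $\L^*/\L^{*2}$.\cr
$\L[\sqrt d]$ & the \'etale algebra $\L[t]/(t^2-d)$.\cr
$\gamma_\L(q)$ & Weil index of a quadratic form $q$, for the trace composed\cr
 & with the standard additive character of $\Q_p$ or $\R$.\cr
$[\beta]$ & the linear law $e^{2\pi i\inv_\L\beta(x)}$, for $\beta\in\Br X$.\cr
$(\chi,f)$ & cyclic algebra attached to a character $\chi$ and a unit $f$.\cr
\end{tabular}

\smallskip
Characters of fundamental groups are continuous, complex-valued and of finite
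order. For number fields we identify them with id\`ele class characters,
uniformisers corresponding to arithmetic Frobenius elements.

\section{Weil indices and globalisation}
\label{sprelim}

This section collects the standard tools. Note first that laws form a group,
pull back along morphisms, and remain laws after a finite extension of~$K$.
In particular a point $x\in X(L)$ gives a law $x^*\lambda$ on $\Spec L$.

\begin{fact}[Weil \cite{Weil}]
\label{weil}
The Weil index is a character of the Witt group of $\L$. Writing
$\gamma_\L(a)$ for its value on $at^2$, we have
\begin{enumerate}
\item $\gamma_\L(a)\gamma_\L(b)=\gamma_\L(1)\gamma_\L(ab)(a,b)_\L$;
\item $\gamma_{\L'}(q)=\gamma_\L(\Tr_{\L'/\L}q)$;
\item $\gamma_\L(u)=1$ if $u$ is a unit, $\L/\Q_p$ is unramified and $p$ is odd;
\item $\prod_w\gamma_{L_w}(a)=1$ for $a\in L^*$.
\end{enumerate}
\end{fact}

\begin{notation}
For an \'etale $\L$-algebra $A=\prod\L_i$ and $x\in X(\L)$ put
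$\lambda(x/A)=\prod\lambda(x/\L_i)$, and define the \emph{defect}
$$
  \partial\lambda(x,A/\L)=\lambda(x/A)\,\lambda(x/\L)^{-[A:\L]}.
$$
So $\lambda$ is linear if and only if $\partial\lambda=1$. Set
$$
  \omega(A/\L)=\frac{\gamma_\L(\Tr_{A/\L}t^2)}{\gamma_\L(1)^{[A:\L]}},\qquad
  W_{\epsilon,a}(x/\L)=\gamma_\L(1)^{\epsilon-1}\gamma_\L(a(x)),
$$
for $\epsilon\in\{0,1\}$ and $a\in H^1(X,\mu_2)$. By (3) and (4),
$W_{\epsilon,a}$ is a law.
\end{notation}

\begin{lemma}
\label{defect}
The defect of $W_{\epsilon,a}$ is $\omega(A/\L)^\epsilon(a(x),d_{A/\L})_\L$.
The function $\omega(d)=\omega(\L[\sqrt d]/\L)$ satisfies
$$
  \omega(dd')=\omega(d)\omega(d')(d,d')_\L.
$$
In particular, for non-Archimedean $\L$ the function
$d\mapsto\omega(d)^\epsilon(a,d)_\L$ determines $\epsilon\in\{0,1\}$ and
$a\in\L^*/\L^{*2}$.
\end{lemma}

\begin{proof}
Diagonalise the trace form of $A$ as $\sum_{i=1}^n b_it_i^2$. By (1),
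$$
  \prod\nolimits_i\gamma_\L(ab_i)=\gamma_\L(a)^n\,\omega(A/\L)\,(a,d_{A/\L})_\L,
$$
and together with (2) this gives the defect. The trace form of $\L[\sqrt d]$ is
$2t_1^2+2dt_2^2$, and $(2,2)_\L=1$, so
$\omega(d)=(2,d)_\L\gamma_\L(d)/\gamma_\L(1)$. Now apply (1) again.
The last claim holds because the Hilbert symbol is non-degenerate.
\end{proof}

\begin{lemma}
\label{globalise}
Let $X/K$ be smooth and $N\subset X(\L)$ a non-empty open set. There is a
finite $L/K$, a place $w$ with $L_w\cong\L$ over $K_v$, and a point of $X(L)$
that lies in $N$. If $X$ is geometrically integral, one $L$ and one point can
be chosen for two such pairs $(\L,N)$ over different places of $K$.
\end{lemma}

\begin{proof}
By weak approximation on polynomials, some finite $L_0/K$ has the given local
fields among its completions. The points of a dense open subvariety are dense
in $X(\L)$, so we may assume that $X$ is finite \'etale over an open subset of
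$\A^m$. The image of $N$ is open. Take $b\in\A^m(L_0)$ in this image, and a
suitable closed point of the fibre above $b$. For two pairs, choose $b$ in both
images with irreducible fibre. This is possible by Hilbert's irreducibility
theorem with weak approximation (\cite{Ser} \S3.5).
\end{proof}

Consequently, an identity between locally constant functions that holds at
global points also holds at all local points. We will refer to this as arguing
\emph{by continuity}.

\begin{theorem}[Harari \cite{Har} Thm. 2.1.1, \cite{CTS} Thm. 13.4.1]
\label{harari}
Let $X/K$ be smooth and integral, $\cX$ a model, $U\subset X$ a dense open set
and $\beta\in\Br U$. If $\beta$ vanishes on $U(K_v)\cap\cX(\O_{K_v})$ for
almost all $v$, then $\beta\in\Br X$.
\end{theorem}

\section{Reciprocity laws for number fields}
\label{spoint}

Here we treat $X=\Spec K$. The invariants $\epsilon$ and $a$ are read off from
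quadratic extensions, and the other extensions are then reached through
polynomials with at most one double root modulo each good prime.

\begin{theorem}
\label{point}
Every law on $\Spec K$ is the product of a constant law and $W_{\epsilon,a}$,
for a unique $\epsilon\in\{0,1\}$ and $a\in K^*/K^{*2}$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{defect}. That lemma also shows that
$\omega(\L/K_v)^\epsilon(a,d_{\L/K_v})_{K_v}$ is $W_{\epsilon,a}$ divided by a
constant law, so the statement is equivalent to Theorem \ref{ipoint}.

Dividing $\lambda$ by a constant law, we may suppose that $\lambda(K_v)=1$ for
all $v$. Enlarge $S$ to contain the places above 2 and those ramified over
$\Q$, and put
$$
  f_v(d)=\lambda(K_v[\sqrt d]),\qquad d\in K_v^*/K_v^{*2}.
$$
Then $f_v(1)=1$, $f_v$ is trivial on units for $v\notin S$, and
$\prod_vf_v(d)=1$ for $d\in K^*$.

\smallskip
\noindent{\em Step 1: finding $\epsilon$.}
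For $v\notin S$ let $u_v$ be a non-square unit, and for $d$ of odd valuation
set $y_v(d)=f_v(du_v)/f_v(d)$. Thus $y_v(du_v)=y_v(d)^{-1}$.

Take distinct $v,v'\notin S$ and $d\in K^*$ of odd valuation at both. Let
$T\supset S$ be a finite set outside which $d$ is a unit. By Chebotarev's
theorem for a ray class field, there is $p\in K^*$ which lies in the square
classes $u_v,u_{v'}$ at $v,v'$, is a square at the other places of $T$, and
outside $T$ is a unit except at one prime $\p$, where it is a uniformiser.
The product formula for $p$ gives $f_\p(p)=1$. The symbol $(d,p)$ is $-1$ at
$v$ and $v'$, and $1$ at all other places except possibly $\p$. By Hilbert
reciprocity it is 1 at $\p$ as well, so $d$ is a square at $\p$ and
$f_\p(dp)=f_\p(d)=1$. Comparing the product formulae for $dp$ and $d$, we find
$$
  y_v(d)\,y_{v'}(d)=1.
$$
The classes of $d$ at $v$ and $v'$ can be chosen independently, so all the
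$y_v(d)$ are equal to one and the same sign. For the law $\omega$ this sign is
$-1$, by Lemma~\ref{defect}. Dividing by $\omega$ if necessary, we may assume
that it is $+1$.

\smallskip
\noindent{\em Step 2: finding $a$.}
For $v\notin S$ the function $f_v$ now takes a single value $x_v$ on elements
of odd valuation. Let $C$ be the group of fractional ideals of $\O_{K,S}$,
modulo squares and modulo those principal ideals whose generator can be chosen
to be a square at all places of $S$. It is a quotient of a ray class group, so
each class contains infinitely many primes. If distinct primes $v_1,\ldots,v_k$
have trivial product in $C$, the product formula shows that
$x_{v_1}\cdots x_{v_k}=1$. Applied to the pairs among three primes of one
class, this shows that $x_v=\pm1$ and that it depends only on the class of $v$.
With $k=3$, it shows that $v\mapsto x_v$ is a character of $C$. By class field
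theory, there is $a\in K^*$ with $f_v(d)=(a,d)_{K_v}$ for all $v\notin S$.
Dividing by the law $(a,d_{\L/K_v})_{K_v}$, we may assume that $f_v=1$ for
$v\notin S$.

\smallskip
\noindent{\em Step 3: what remains is trivial.}
For $v\in S$, take $d\in K^*$ with a given class at $v$ and a square at the
other places of $S$. The product formula gives $f_v(d)=1$. So $\lambda$ is
trivial on all extensions of degree at most 2, which includes the Archimedean
ones.

Let $\L/K_v$ have degree $n\ge3$, and add $v$ to $S$. The monic polynomials of
degree $n$ with at least $n-1$ distinct roots form an open subscheme of
$\A^n_\Z$ whose complement has codimension 2. Its generic fibre satisfies
strong approximation away from an Archimedean place (\cite{HW} Lemma 1.8).
Hence there is a monic separable $F\in\O_{K,S}[t]$ that defines $\L$ over
$K_v$, splits completely at the other finite places of $S$, and has at least
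$n-1$ distinct roots modulo every $v'\notin S$. By Hensel's lemma, every
factor of $K_{v'}[t]/(F)$ is then unramified or quadratic. The product formula
for the algebra $K[t]/(F)$ reads $\lambda(\L)=1$.
\end{proof}

\section{Characters of arithmetic schemes}
\label{sglue}

Our aim in this section is a gluing statement for Galois characters attached to
the algebraic points of a variety (Proposition \ref{glue}).

\begin{notation}
Let $c$ be a function from the closed points of a scheme $\cY$ of finite type
over $\Z$ to the roots of unity. If $k$ is a finite field and $\bar y\in\cY(k)$
has image $y_0$, write $c(\bar y/k)=c(y_0)^{[k:k(y_0)]}$. In this way $c$ pulls
back to any scheme of finite type over $\cY$. We extend it multiplicatively to
zero-cycles, and say that $c$ \emph{is a character} if
$c(y_0)=\chi(\Frob_{y_0})$ for some character $\chi$ of $\pi_1(\cY)$.
\end{notation}

\begin{theorem}[Wiesend \cite{Wie}, Kerz--Schmidt \cite{KS} Thm. 8.1]
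\label{wiesend}
Let $\cY$ be connected, regular, separated, flat and of finite type over $\Z$.
If $c$ is a character on the normalisation of every closed integral
one-dimensional subscheme of $\cY$, then it is a character on $\cY$.
\end{theorem}

\noindent
In the language of \cite{KS}, the hypothesis gives a homomorphism with open
kernel on the class group of $\cY$, and the quotient of that group by its
identity component is $\pi_1^{\rm ab}(\cY)$. We need to dispense with the
curves in positive characteristic.

\begin{proposition}
\label{glue}
Let $\cY$ be a smooth model over $\O_{K,S}$ of a variety $Y$, and $c$ a
function on its closed points as above. Suppose that for every $L/K$ and
$y\in Y(L)$ there is a character $\chi_y$ of $\Gal(\bar L/L)$ with the
following property: at every place $w$ not above $S$ where $y$ is integral,
$\chi_y$ is unramified and
$$
  \chi_y(\Frob_w)=c((y\bmod w)/k_{L_w}).
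$$
Then there is a dense open $Y'\subset Y$ and $\chi\in H^1(Y',\Q/\Z)$ such that
$y^*\chi=\chi_y$ for all $L$ and all $y\in Y'(L)$.
\end{proposition}

\begin{proof}
Enlarging $S$, shrinking $\cY$ and working on each component, we may assume
that $\cY$ is connected and finite \'etale over
$\cB=\Spec\O_{K,S}[b_1,\ldots,b_m,1/\delta]$. It is enough to show that $c$
is a character on $\cY$, since $y^*\chi$ and $\chi_y$ will then agree on almost
all Frobenius elements. For curves flat over $\Z$, the condition of
Theorem \ref{wiesend} is our hypothesis.

So let $C$ be the normalisation of a closed curve in the fibre at $v$. It is a
smooth affine curve. Write $k$ for its field of constants and $\bar C$ for its
smooth completion. By class field theory for $k(C)$, it suffices to prove that
\begin{equation}
\label{ray}
  c(\dv_C f)=1\quad\text{for all $f\in k(C)^*$ close enough to 1 on }
  \bar C\setminus C.
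\end{equation}
(The resulting character of a ray class group has finite order, as that group
is finitely generated.)

\smallskip
\noindent{\em Step 1: lifting the curve.}
Let $R$ be the unramified extension with residue field $k$ of the
henselisation of $\O_K$ at $v$. The curve $\bar C$ lifts to a smooth projective
curve $\bar\cC/R$, because the Hilbert scheme is smooth at a curve embedded by
a non-special linear system. Lift $\bar C\setminus C$ to a relative effective
divisor $\cH$, and the functions $b_i$ on $C$ to functions on the affine scheme
$\bar\cC\setminus\cH$. Removing the zeros of $\delta(b_1,\ldots,b_m)$, we get
an open $\cC\subset\bar\cC$ with special fibre $C$, and a morphism
$\cC\to\cB$ that lifts $C\to\cB$.

The complement of $\cC$ is the support of a relative effective Cartier
divisor~$\cZ$, which is ample and semilocal. For large $n$, a generator of
$\O(n\cZ)|_\cZ$ lifts to a global section of $\O(n\cZ)$, and this is a finite
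morphism $T:\cC\to\A^1_R$. Put $\cC'=\cC\times_\cB\cY=\Spec A$. It is a smooth
curve over $R$ with a morphism to $\cY$, and $A$ is finite over $R[T]$. The map
$C\to\cY$ identifies $C$ with a connected component of its special fibre, say
$A\otimes k=\O(C)\times A'$.

\smallskip
\noindent{\em Step 2: lifting the function.}
Choose generators $e_j$ of the $R[T]$-module $A$, and write
$e_ie_j=\sum_l c_{ijl}(T)e_l$ with all $\deg c_{ijl}\le N$. Suppose that
\begin{equation}
\label{monic}
  P\in R[T]\text{ is monic of degree $n$},\quad
  u=\sum u_j(T)e_j,\quad \deg u_j<n-N.
\end{equation}
Then $A/(P+u)$ is finite over $R$, being spanned by the $T^ie_j$ with $i<n$.

Select from the $e_j$ a basis of $A\otimes_{R[T]}k(T)$ over $k(T)$, and expand
$(f-1,0)=\sum h_je_j$ in it. The places of $k(C)$ above $T=\infty$ are the
points of $\bar C\setminus C$. So if $f$ is close enough to 1 at these points,
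all the $h_j\in k(T)$ have degree less than $-N$. Let $\bar P\in k[T]$ be a
monic common denominator of the $h_j$. Lifting $\bar P$ and the $\bar Ph_j$, we
obtain $P$ and $u$ as in \eqref{monic}, with $P+u$ reducing to
$(\bar Pf,\bar P)$. On the special fibre, therefore,
\begin{equation}
\label{divf}
  \dv(P+u)-\dv P=\dv_Cf.
\end{equation}

\smallskip
\noindent{\em Step 3: moving in a pencil.}
All of these data are of finite presentation, so they descend to a ring
$\O_{L,\Sigma}\subset R$. Here $L$ is a number field, $\Sigma$ contains the
places above $S$, and the place $w\notin\Sigma$ defined by $R$ has residue
field $k$. For $t\in\O_L$ let $\cD_t\subset\cC'$ be the divisor of $P+tu$. It is
finite over $\O_{L,\Sigma}$ as in Step 2, and hence also flat. Write its
generic fibre as $\sum n_y[y]$, and set
$$
  \chi_t=\prod\nolimits_y(\cores_{L(y)/L}\chi_y)^{n_y}.
$$
On id\`ele class characters, corestriction is restriction to the id\`eles of
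$L$. Every $y$ is integral outside $\Sigma$, so $\chi_t$ is unramified at each
$w'\notin\Sigma$, and
$$
  \chi_t(\Frob_{w'})=\prod_y\prod_{w''|w'}\chi_y(\Frob_{w''})^{n_ye(w''/w')}
  =c(\cD_t\bmod w').
$$
This value depends only on $t\bmod w'$.

The Galois group of the maximal abelian extension of $L$ unramified outside
$\Sigma$ has an open subgroup which is a finite product of finitely generated
pro-$p$ groups. Its Frattini subgroup is therefore open, and by Chebotarev's
theorem the group is topologically generated by the Frobenius elements at a
finite set $\Pi$ of primes, not containing $w$. Choose $t\equiv0$ modulo $\Pi$
and $t\equiv1$ modulo $w$. Then $\chi_t=\chi_0$. Evaluating at $\Frob_w$ and
using \eqref{divf}, we get \eqref{ray}.
\end{proof}

\section{Splitting off the Weil index}
\label{ssplit}

We now let the invariants of \S\ref{spoint} vary over a variety.

\begin{theorem}
\label{split}
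Let $X/K$ be smooth and geometrically integral, and $\lambda$ a law on $X$.
There are unique $\epsilon\in\{0,1\}$ and $a\in H^1(X,\mu_2)$ for which
$\lambda/W_{\epsilon,a}$ is linear.
\end{theorem}

\begin{proof}
For $x\in X(L)$, Theorem \ref{point} applied to $x^*\lambda$ gives invariants
$\epsilon(x)$ and $a(x)\in L^*/L^{*2}$. Let $\L$ be non-Archimedean. It has
finitely many quadratic extensions, so by continuity and Lemma \ref{defect}
there are unique locally constant functions $\epsilon(x/\L)\in\{0,1\}$ and
$a(x/\L)\in\L^*/\L^{*2}$ on $X(\L)$ with
\begin{equation}
\label{localinv}
  \partial\lambda(x,\L[\sqrt d]/\L)=\omega(d)^{\epsilon(x/\L)}\,(a(x/\L),d)_\L
  \qquad\text{for all }d\in\L^*.
\end{equation}
If $x$ comes from $X(L)$ and $\L\supset L_w$, they are $\epsilon(x)$ and the
image of $a(x)$. By continuity, they are therefore compatible with extensions
of $\L$. By Lemma~\ref{globalise}, two local points over different places are
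approximated by one global point, so $\epsilon(x/\L)$ is a constant $\epsilon$.

Enlarge $S$ to contain the places above 2 and those ramified over $\Q$. Let
$v\notin S$ and $x\in\cX(\O_\L)$. By condition (b) for $\L$ and its quadratic
extensions, $a(x/\L)$ depends only on $\L$ and the reduction $\bar x$. If
$\L/K_v$ is unramified, taking for $d$ a non-square unit in \eqref{localinv}
shows that $a(x/\L)$ is the class of a unit.

For a closed point $x_0$ of $\cX$, let $\L_0/K_v$ be unramified with residue
field $k(x_0)$, lift $x_0$ to $x\in\cX(\O_{\L_0})$, and let $c(x_0)=\pm1$ be
the quadratic residue symbol of $a(x/\L_0)$. An integral point over any $\L$
has the same reduction as a point defined over a subfield of this form. So
$a(x/\L)$ is a unit class with residue symbol $c(\bar x/k_\L)$, for every
integral point $x$.

Thus Proposition \ref{glue} applies to the quadratic characters of the $a(x)$,
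and gives a class on a dense open $X'\subset X$. Its square is trivial at all
points, and so is trivial by Chebotarev's theorem. We obtain
$a\in H^1(X',\mu_2)$, and by continuity $x^*a=a(x/\L)$ for all $x\in X'(\L)$.

Suppose $a$ is ramified along a prime divisor $Z\subset X$. It is then
represented by a rational function $f$ with a simple zero along $Z$. Near a
general point $z\in Z(\L)$, the function $f$ takes values of both odd and even
valuation on $X'(\L)$. This is impossible, as $a(x/\L)$ is constant near $z$.
By purity of the branch locus, $a\in H^1(X,\mu_2)$.

The pull-back of $\lambda/W_{\epsilon,a}$ to any global point of $X'$ is a
constant law, by the definition of $\epsilon(x)$ and $a(x)$. By continuity,
$\lambda/W_{\epsilon,a}$ is linear. Finally, Lemma~\ref{defect} shows that
$\lambda$ determines $\epsilon$ and the values of $a$ at all non-Archimedean
points. These determine $a$, by Chebotarev's theorem.
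\end{proof}

\begin{remark}
\label{lineartrivial}
A linear local factor is 1 on $\cX(\O_\L)$ for every $\L$ over a place
$v\notin S$. Indeed, each integral point has the same reduction as one defined
over the maximal unramified subextension of $\L/K_v$.
\end{remark}

\section{Linear laws on the affine line}
\label{sline}

In this section $g\in K[t]$ is monic and separable of degree $r\ge1$, and
$U\subset\A^1$ is the complement of its zeros. Write $A=K[t]/(g)$,
$A_v=A\otimes_KK_v$, and $\tau$ for the class of $t$ in $A$.

\begin{theorem}
\label{line}
Let $\lambda$ be a linear law on $U$. There is a unique constant law $(z_v)$
and a unique id\`ele class character $\chi$ of $A$ of finite order such that
\begin{equation}
\label{lineformula}
  \lambda(x/\L)=z_v^{[\L:K_v]}\,\chi_v\bigl(N_{A\otimes\L/A_v}(x-\tau)\bigr).
\end{equation}
In other words, $\lambda$ is a constant law times
$[\cores_{A/K}(\chi,t-\tau)]$.

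Moreover, suppose that $g$ is integral at $v$ and separable modulo $v$, and
that $\lambda(x/\L)=1$ whenever $\L\supset K_v$, $x\in\O_\L$ and
$g(x)\in\O_\L^*$. Then $z_v=1$ and $\chi_v$ is unramified.
\end{theorem}

\begin{proof}
Call a polynomial \emph{admissible} if it is monic, separable and prime to~$g$.
For admissible $F\in K_v[t]$, let $\Lambda_v(F)$ be the product of
$\lambda(t/\L)$ over the field factors $\L$ of $K_v[t]/(F)$. This is locally
constant on admissible polynomials of a given degree, since nearby polynomials
have nearby roots in the same fields. It is multiplicative on coprime
polynomials, and $\prod_v\Lambda_v(F)=1$ for admissible $F\in K[t]$.

\smallskip
\noindent{\em Step 1: $\Lambda_v(F)$ depends only on $n=\deg F$ and $F\bmod g$.}
We may assume that $n>r$. Let $V$ be the affine space of polynomials of degree
less than $n-r$. Two congruent admissible polynomials have the form $F+gG_1$
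and $F+gG_2$ with $G_i\in V(K_v)$, and by local constancy we may take $F$ to be
admissible and in $K[t]$. For every place $w$ put
$$
  \phi_w(G)=\Lambda_w(F+gG),\qquad G\in V(K_w),\quad D(G):=\disc(F+gG)\ne0.
$$
We have to show that $\phi_v$ is constant.

Choose a finite set $T$ of places, containing $v$ and all places above 2,
such that $F$ and $g$ are integral and their resultant is a unit outside $T$.
If $G\in V(\O_{K,T})$, the roots of $F+gG$ are integral points of $U$ outside
$T$. For large enough $T$, Remark \ref{lineartrivial} gives
\begin{equation}
\label{phiprod}
  \prod\nolimits_{w\in T}\phi_w(G)=1\qquad\text{for all }G\in V(\O_{K,T})
  \text{ with }D(G)\ne0.
\end{equation}

The norm of $D$ is a non-zero polynomial on the real vector space
$V_\infty=V(K\otimes\R)$. Take a direction where its leading form does not
vanish. The far part of a narrow open cone around that direction is a connected
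set $\Omega$ that avoids its zeros and contains arbitrarily large balls. The
function $\prod_{w|\infty}\phi_w$ is constant on $\Omega$. On the other hand,
the elements of $V(\O_{K,T})$ that satisfy given non-empty open conditions at
the finite places of $T$ include a coset of a lattice in $V_\infty$, and so
some of them lie in $\Omega$. By \eqref{phiprod}, the product of the
$\phi_w(G_w)$ over the finite $w\in T$ is independent of the $G_w$. Hence each
of these $\phi_w$ is constant. As $V(\O_{K,T})$ is dense in $V_\infty$,
\eqref{phiprod} now shows that the Archimedean $\phi_w$ are constant too.

\smallskip
\noindent{\em Step 2: the character.}
If $F$ is monic of degree $n>r$ and prime to $g$, then for all but finitely
many scalars $s$ the polynomial $F+sg$ is admissible and prime to any given
non-zero polynomial. So every pair $(n,u)$ with $n>r$ and $u\in A_v^*$ has the
form $(\deg F,(-1)^nF(\tau))$ for an admissible $F$, and $\Lambda_v$ is a
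multiplicative function of the pair. It extends to a homomorphism on
$\Z\times A_v^*$, say
$$
  \Lambda_v(F)=z_v^{\,n}\,\chi_v((-1)^nF(\tau)).
$$
By multiplicativity, this holds for admissible $F$ of all degrees. The
character $\chi_v$ is locally constant, because $\Lambda_v$ is.

If $v$ is as in the last part of the theorem and $u$ is a unit, we can choose
$F$ to be integral, and then $\Lambda_v(F)=1$. So $z_v=1$ and $\chi_v$ is
unramified. This applies to almost all $v$. If $u\in A^*$, we can choose
$F\in K[t]$, and the product formula gives
$(\prod_vz_v)^n\prod_v\chi_v(u)=1$ for all $n>r$. Hence $\prod_vz_v=1$, and
$\chi=\prod_v\chi_v$ is an id\`ele class character. It has open kernel, and
therefore finite order.

When $x$ generates $\L/K_v$, with minimal polynomial $F$, the norm of $x-\tau$
is $(-1)^nF(\tau)$. This proves \eqref{lineformula} for generators, which are
dense in $\L$. Uniqueness holds because $\Lambda_v$ determines $z_v$ and
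$\chi_v$.
\end{proof}

\begin{remark}
\label{basechange}
By uniqueness, the formation of $\chi$ commutes with finite extensions of $K$.
\end{remark}

\section{Rational varieties}
\label{srational}

We can now complete the classification. It remains to see that the characters
on the lines in $\A^n$ satisfy the hypothesis of Proposition \ref{glue}.

\begin{proposition}
\label{linear}
Let $X$ be a dense open subset of $\A^n_K$, and $\lambda$ a linear law on $X$.
On some dense open $U\subset X$, it is the product of a constant law and
$[\beta]$, for some $\beta\in\Br U$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, a linear law is constant by definition.

Shrinking $X$, suppose that it is the complement of a hypersurface $D:g=0$,
with $g$ squarefree and non-constant. After a linear change of coordinates,
the leading coefficient of $g$ with respect to each variable $x_i$ is a
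constant. Let $\delta_i\ne0$ be the discriminant of $g$ with respect to $x_i$.
Choose $S$ so that $g$ is defined over $\O_{K,S}$, its leading coefficients
and 2 are units there, and outside $S$ the law is trivial at all points with
integral coordinates where $g$ is a unit. Define a smooth $\O_{K,S}$-scheme
$$
  \cY:\quad g=0,\quad\delta_1\cdots\delta_n\ne0.
$$
All the partial derivatives of $g$ are invertible on $\cY$.

Let $e_i$ be the coordinate vectors. For $y\in\cY(L)$ apply Theorem \ref{line}
to the line $y+te_i$ over $L$, and write $\chi_{y,i}$ for the component of its
character at the root $t=0$. Suppose that $y$ is integral at a place $w$ not
above $S$. The last part of that theorem applies at $w$, so $\chi_{y,i}$ is
unramified at $w$, and \eqref{lineformula} gives
\begin{equation}
\label{nearD}
  \lambda((y+\pi e_i)/\L)=\chi_{y,i}(\Frob_w)^{[k_\L:k_{L_w}]}
\end{equation}
for every finite $\L/L_w$ and every uniformiser $\pi$ of $\L$.

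\smallskip
\noindent{\em Claim.} For $\L$ over a place outside $S$ and
$\bar y\in\cY(k_\L)$, the function $\lambda(x/\L)$ is constant on
$$
  M(\bar y/\L)=\{x\in\O_\L^n:\ x\text{ reduces to }\bar y,\ \ord_\L g(x)=1\}.
$$

First take two points of this set that differ only in the $i$th coordinate. By
Hensel's lemma they are $y+\pi e_i$ and $y+\pi'e_i$, for some
$y\in\cY(\O_\L)$ and uniformisers $\pi,\pi'$. By \eqref{nearD} and continuity
in $y$, the values of $\lambda$ at them agree.

It remains to connect any two points by such moves. Fix a lift
$y\in\cY(\O_\L)$ of $\bar y$ and a uniformiser $\pi$. The set consists of the
$y+\pi u$ with $u\in\O_\L^n$ for which $\sum_i\frac{\partial g}{\partial
x_i}(y)u_i$ is a unit. To pass from $u$ to $u'$, change $u_2,\ldots,u_n$ one at
a time. Before each change, adjust $u_1$ so that the sum is a unit both before
and after it. This excludes at most two residues, and $k_\L$ has at least
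three. At the end change $u_1$ to $u_1'$. The claim follows.

\smallskip
For a closed point $y_0$ of $\cY$, let $\L_0/K_v$ be unramified with residue
field $k(y_0)$, and let $c(y_0)$ be the value of $\lambda$ on $M(y_0/\L_0)$.
By Lemma \ref{globalise}, $y_0$ is the reduction of a global point at a place
with completion $\L_0$. Formula \eqref{nearD} for that point shows that
$c(y_0)$ is a root of unity, and that $\lambda$ takes the value
$c(\bar y/k_\L)$ on $M(\bar y/\L)$ for every $\L$ and every $\bar y$ above
$y_0$. Using \eqref{nearD} once more, we find that
$$
  \chi_{y,n}(\Frob_w)=c((y\bmod w)/k_{L_w})
$$
whenever $y\in\cY(L)$ is integral at $w$. By Proposition \ref{glue}, the
$\chi_{y,n}$ come from a class $\chi\in H^1(D',\Q/\Z)$ on a dense open
$D'\subset D$.

Project to the first $n-1$ coordinates. As $D\to\A^{n-1}$ is finite, we may
shrink $D'$ to be the preimage of a dense open $B\subset\A^{n-1}$, finite
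\'etale over~$B$. Put $U=X\cap(B\times\A^1)$. Shrinking $B$ further, we may
assume that $U\to B$ has a section $\sigma$. Let $\tau$ be the last coordinate
on $D'$, and
$$
  \beta=\cores_{D'\times_BU/U}(\chi,x_n-\tau)\in\Br U.
$$
By Theorem \ref{line} and Remark \ref{basechange}, $\lambda'=\lambda/[\beta]$
restricts to a constant law on the fibre above each global point of $B$. By
continuity, $\lambda'(x/\L)$ depends only on the image of $x$ in $B(\L)$. So
$\lambda'$ is the pull-back of the linear law $\sigma^*\lambda'$ on $B$, and
the inductive hypothesis finishes the proof.
\end{proof}

\begin{theorem}
\label{main}
Let $X$ be a smooth stably rational variety over a number field $K$. Every law
on $X$ is the product of a constant law, $W_{\epsilon,a}$ and $[\beta]$, with
$\epsilon\in\{0,1\}$, $a\in H^1(X,\mu_2)$ and $\beta\in\Br X$. Here $\epsilon$
and $a$ are unique, and $\beta$ is unique modulo $\Br K$.
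\end{theorem}

\begin{proof}
Pulling back to $X\times\A^m$ and restricting to $X\times\{0\}$ at the end, we
may assume that $X$ is rational. By Theorem \ref{split}, we may also assume
that the law $\lambda$ is linear. Proposition \ref{linear} gives a dense open
$U\subset X$ and $\beta\in\Br U$ with $\lambda/[\beta]$ constant on $U$. For
almost all $v$, the class $\beta$ then vanishes on
$U(K_v)\cap\cX(\O_{K_v})$, so $\beta\in\Br X$ by Theorem \ref{harari}. As
$U(\L)$ is dense in $X(\L)$, the law $\lambda/[\beta]$ is constant on $X$.

Finally, suppose $[\beta]$ is a constant law. For almost all $v$, the class
$\beta$ vanishes on all of $X(K_v)$. By Theorem \ref{harari}, it lies in
$\Br\PP^n_K=\Br K$.
\end{proof}

\section{Root numbers and error terms}
\label{sapp}

In this section $K=\Q$, so $\L$ runs over all local fields of characteristic 0.

\subsection{Local signs}

\begin{corollary}
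\label{signs}
Let $\lambda$ and $\lambda'$ be local signs on a smooth stably rational variety
$X/\Q$. Then
$$
  \prod\nolimits_w\lambda(x/L_w)=\prod\nolimits_w\lambda'(x/L_w)
  \qquad\text{for all $L$ and all }x\in X(L)
$$
if and only if $\lambda\lambda'=[\beta]$ for some $\beta\in(\Br X)[2]$. This
$\beta$ is unique, and there are rational functions $f_j,g_j$ such that on a
dense open subvariety
$$
  \lambda(x/\L)=\lambda'(x/\L)\prod\nolimits_j(f_j(x),g_j(x))_\L.
$$
\end{corollary}

\begin{proof}
Suppose $\lambda\lambda'$ is a law. Its defect is trivial at integral points
for almost all primes. So $\epsilon=0$ by Lemma \ref{defect}, and $a$ is
trivial by that lemma and Chebotarev's theorem. By Theorem \ref{main},
$\lambda\lambda'$ is a constant law $(z_v)$ times $[\beta]$. Normalise $\beta$
to vanish at a point of $X(\Q)$. Then $z_v=\pm1$, so the constant law comes
from a quaternion algebra over $\Q$, and we absorb it in $\beta$.

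A class $\beta'$ with $[\beta']=1$ lies in $\Br\Q$ and is everywhere locally
trivial, so it is zero. This shows that $\beta$ is unique and that $2\beta=0$.
By Merkurjev's theorem \cite{Mer}, $\beta$ is a sum of quaternion algebras
over $\Q(X)$. The converse holds because $[\beta]$ is a law.
\end{proof}

\begin{theorem}
\label{ell}
Let $\lambda(E/\L)=\pm1$ be an isomorphism invariant of elliptic curves over
local fields of characteristic $0$. Assume that it is locally constant in the
Weierstrass coefficients, and that it is $1$ for good reduction outside
finitely many residue characteristics. Then
$\prod_w\lambda(E/L_w)$ is the global root number of every elliptic curve over
every number field if and only if
$$
  \lambda(E/\L)=w(E/\L)\,(\Delta_E,a)_\L\,(b,c)_\L
  \qquad\text{for some }a,b,c\in\Q^*.
$$
If, in addition, $\lambda=-1$ for split multiplicative reduction over every
$\Q_p$, then $\lambda(E/\L)=w(E/\L)$ for all $E$ and $\L$.
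\end{theorem}

\begin{proof}
The curves $y^2=x^3+Ax+B$ are parametrised by the complement $X\subset\A^2$ of
the cubic $4A^3+27B^2=0$. The local root number is locally constant
(\cite{DD} Prop.~3.3) and is 1 for good reduction, so it is a local sign on
$X$. By Corollary \ref{signs}, we need only compute $(\Br X)[2]$.

The map $s\mapsto(-3s^2,2s^3)$ normalises the cubic. It is bijective and
preserves residue fields. The residue of $\beta\in(\Br X)[2]$ along the cubic
lies in $\Q(s)^*/\Q(s)^{*2}$. The two successive residue maps on $\A^2$ compose
to zero (\cite{Kato} \S1), and $\beta$ is ramified along no other curve. So its
residue has even order at every point of the affine $s$-line, and is the class
of a constant $a\in\Q^*$. By purity $\beta-(\Delta_E,a)$ lies in
$(\Br\A^2_\Q)[2]=(\Br\Q)[2]$, and so is a quaternion algebra $(b,c)$.

For the last assertion, the discriminants of Tate curves over $\Q_p$ run
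through all square classes. So $a$ is a square and $(b,c)$ is split over every
$\Q_p$, and hence over $\Q$.
\end{proof}

\subsection{Richelot isogenies}

Let $\tilde X$ be the variety of genus 2 equations
$$
  C:y^2=c\,r(x)s(x)t(x),\qquad c\cdot\disc(rst)\cdot\det(r,s,t)\ne0,
$$
with $r,s,t$ monic quadratics and $\det(r,s,t)$ the determinant of their
coefficients. The group ${\rm S}_3$ acts freely on it by permuting $r,s,t$.
Write $X$ for the quotient by the transposition of $s$ and $t$, and $X_3$ for
the quotient by ${\rm S}_3$.

The factorisation defines a Richelot isogeny of the Jacobian of $C$. In
\cite{DM} Def.~1.7 a sign $\lambda_{C/\L}$ is attached to this isogeny; its
global product is the parity of the $2^\infty$-Selmer rank. The error term
$E_{C/\L}$ of \cite{DM} Def.~1.13 is an explicit product of Hilbert symbols of
functions on $X$. So it is $[\cE]$ for a class $\cE\in(\Br X^0)[2]$, where
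$X^0\subset X$ is the open set $\cP\eta_1\ne0$ in the notation of
\cite{DM} Def.~1.12.

\begin{theorem}[Dokchitser--Maistret \cite{DM} Thm. 1.16]
\label{dm}
Let $C\in X^0(\L)$. If $\L$ is Archimedean, or if $\L$ has odd residue
characteristic and $C$ is semistable, then
$E_{C/\L}=w(\operatorname{Jac}C/\L)\,\lambda_{C/\L}$.
\end{theorem}

\begin{theorem}
\label{richelot}
The class $\cE$ extends to $X$, and is the pull-back of a unique class in
$(\Br X_3)[2]$. In particular, $E_{C/\L}$ extends continuously from $X^0$ to
all of $X$, and is symmetric in $r,s,t$, over every local field of
characteristic $0$.
\end{theorem}

\begin{proof}
At an integral point of $X$ over $\Q_p$ with $p$ odd, both $C$ and its Richelot
dual have good reduction, so the root number and $\lambda_{C/\Q_p}$ are 1. By
Theorems \ref{dm} and \ref{harari}, $\cE\in\Br X$.

Let $\sigma\in{\rm S}_3$, and consider $\alpha=\sigma^*\cE-\cE$ on $\tilde X$.
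The right-hand side in Theorem \ref{dm} depends only on the isogeny. So, on a
dense open subvariety, $\alpha$ vanishes at real points and at semistable
curves over $\Q_p$ for odd $p$. Inspecting \cite{DM} Def.~1.13, on $\tilde X$
the class $\cE$ is the sum of $(c,\rho)$ and a class that does not involve $c$,
where $\rho$ is the product of the three discriminants and the three pairwise
resultants of $r,s,t$. As $\rho$ is symmetric, $\alpha$ comes from the function
field of $(\PP^2)^3$, the space of triples of binary quadratics up to scaling.

Let $W\subset(\PP^2)^3$ be the open subscheme where the product of the three
quadratics has at least five distinct zeros. Its complement has codimension 2.
At a general point of $W(\Z_p)$ with $p$ odd, choose $c$ to make $c\,rst$
primitive. The reduction of $C$ then has at most one singular point, a node, so
$\alpha$ vanishes at this point. By Theorem \ref{harari} and purity,
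$\alpha\in\Br W=\Br\Q$. It is trivial at every place other than 2, so
$\alpha=0$.

Finally, $X\to X_3$ is \'etale of degree 3, and
$X\times_{X_3}X=X\sqcup\tilde X$. Hence the pull-back of $\cores_{X/X_3}\cE$ to
$X$ is
$$
  \cE+\cores_{\tilde X/X}\sigma^*\cE=3\,\cE=\cE,
$$
where $\sigma$ is a permutation that moves $r$. Since the degree is odd,
$(\Br X_3)[2]$ injects into $\Br X$, which gives uniqueness.
\end{proof}

\end{document}
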